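\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Linear}{\textsf{Linear}}

\title{The Submodular Secretary Problem Goes Linear\\ up to the Correlation Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman and Zenklusen showed that, over a matroid, every secretary algorithm for linear objectives can be turned into one for submodular objectives. Their reduction and its extension to matroid intersections both rest on the greedy algorithm, and thus on exchange properties of the constraint. With the matroid secretary conjecture now proved, it remains to understand how submodular and linear secretary problems are related when no such structure is available.

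We determine the worst-case price of submodularity for arbitrary down-closed constraints, up to lower-order factors: it is the correlation gap of the constraint. If a constraint on $n$ elements has correlation gap $\gamma$ and admits an $\alpha$-competitive algorithm for linear objectives, then a black-box reduction gives an $O(\alpha\gamma\log^3(2\alpha\gamma)\log^* n)$-competitive algorithm for all non-negative submodular objectives, monotone or not. Conversely, there are constraints with $\alpha=O(1)$ on which even the rank function of a partition matroid forces a competitive ratio of $\Omega(\gamma)$, and of $\Omega(\log n/\log\log n)$. In place of the greedy algorithm, our reduction uses a regularized offline optimum. This optimum is stable enough that an online algorithm can draw an almost independent sample from it. The reduction is not computationally efficient.
\end{abstract}

\section{Introduction}

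In a secretary problem, the $n$ elements of a ground set $E$ arrive in uniformly random order, and each one must be accepted or rejected on the spot. The accepted set has to belong to a down-closed family $\cF\subseteq 2^E$. An algorithm is \emph{$\alpha$-competitive} if the expected value of this set is at least a $1/\alpha$ fraction of the best value attainable in $\cF$. The classical case, in which one element may be accepted, has an $e$-competitive algorithm~\cite{D63}.

Motivated by online mechanism design, Babaioff, Immorlica and Kleinberg~\cite{BIK07} studied linear objectives under general constraints. They proved that some constraints force a ratio of $\Omega(\log n/\log\log n)$, and conjectured that matroids allow a constant ratio. Singla~\cite{S26} recently proved this conjecture, and the optimal ratio $e$ is now known as well~\cite{H26,ABHHMS26}.

Valuations with diminishing returns lead to the \emph{submodular secretary problem}~\cite{BHZ13,GRST10}. Feldman and Zenklusen~\cite{FZ18} asked whether it can be substantially harder than the linear problem, and showed that for matroids it cannot. From any $\alpha$-competitive algorithm for linear objectives they obtain an $O(\alpha^2)$-competitive algorithm for submodular objectives over the same matroid. Feldman, Svensson and Zenklusen~\cite{FSZ18} extended this to intersections of $k$ matroids, with ratio $O(k^2\alpha^2)$. Both reductions run the greedy algorithm on a sample, and use its decisions to assign surrogate weights to later elements. This works because greedy is a good approximation for these constraints, and because one additional element has little effect on its output.

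For other constraints, to our knowledge, submodular objectives have been handled one constraint type at a time. Offline, in contrast, there is a general theory~\cite{CVZ14}, whose central parameter is the \emph{correlation gap}: the factor lost when a distribution over feasible sets is replaced by independent sampling with the same marginals. Several questions thus suggest themselves. Does a good linear secretary algorithm imply a good submodular one for every constraint? If not, which property of matroids is responsible for the reduction? And can a reduction work without any exchange property?

This paper answers these questions for arbitrary down-closed constraints.

\subsection{Our Results}

Our main result is a black-box reduction that makes no structural assumption on the constraint. The correlation gap is defined formally in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
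Given an algorithm \Linear{} for the linear secretary problem, there is an algorithm for the submodular secretary problem with the following guarantee. Let $\cF$ be any down-closed family on $n\ge2$ elements with correlation gap at most $\gamma$, and suppose that \Linear{} is $\alpha$-competitive on $\cF$. Then, for all non-negative submodular objectives, the competitive ratio of the algorithm on $\cF$ is
\[
O\bigl(\alpha\gamma\cdot\log(2\gamma)\cdot\log^2(2\alpha\gamma)\cdot\log^* n\bigr)\enspace.
\]
\end{theorem}

The algorithm does not need to know $\alpha$ or $\gamma$. Apart from what \Linear{} itself requires, it uses only $n$ and oracle queries about elements that have already arrived.

The correlation gap is constant for matroids, matchings, knapsacks and packing constraints with constant column sparsity, as well as for intersections of constantly many of these~\cite{CVZ14}. Theorem~\ref{thm:main} shows that this one offline property suffices to make the linear and submodular problems almost equivalent.

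\begin{corollary}
If a class of down-closed constraints has constant correlation gap and an $O(1)$-competitive algorithm for linear objectives, then it has an $O(\log^* n)$-competitive algorithm for non-negative submodular objectives.
\end{corollary}

Linear objectives are submodular, so the factor $\alpha$ in Theorem~\ref{thm:main} cannot be avoided. Our second result shows that the factor $\gamma$ cannot be avoided either.

\begin{theorem}\label{thm:lower}
For every integer $h\ge3$ there is a down-closed family $\cF$ on $n=h^2(2h)^{5h}$ elements with the following properties, where algorithms know $\cF$ in advance.
\begin{itemize}
\item The correlation gap of $\cF$ is at most $h$.
\item There is an $O(1)$-competitive algorithm for linear objectives on $\cF$.
\item No algorithm has a competitive ratio below $h/4=\Omega(\log n/\log\log n)$ for monotone submodular objectives on $\cF$, even if the objective is the rank function of a partition matroid.
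\end{itemize}
\end{theorem}

Hence the reduction of~\cite{FZ18} has no analogue for general constraints, even with an arbitrary function of $\alpha$ in place of $\alpha^2$. The table below compares the two theorems with the earlier reductions. In it, $\tilde O$ hides factors polylogarithmic in $\alpha\gamma$.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Constraint with linear ratio $\alpha$ & Submodular ratio & Reference\\ \hline
Any matroid & $O(\alpha^2)$ & \cite{FZ18}\\
Any intersection of $k$ matroids & $O(\alpha^2k^2)$ & \cite{FSZ18}\\
Any down-closed family & $\tilde O(\alpha\gamma)\cdot\log^* n$ & Theorem~\ref{thm:main}\\
Some down-closed families with $\alpha=O(1)$ & $\Omega(\gamma)$ & Theorem~\ref{thm:lower}\\ \hline
\end{tabular}
\end{center}

\noindent\textbf{Remark:} Unlike the earlier reductions, ours may use exponential time and exponentially many queries. Its constants are large, and for a single matroid it does not improve on known algorithms. We do not know whether the factor $\log^* n$ is necessary, nor whether the product $\alpha\gamma$ is necessary when both parameters are large.

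\subsection{Further Related Work}

For linear objectives, the worst competitive ratio over all down-closed constraints is $\Theta(\log n)$, by work of Rubinstein and Singla~\cite{RS26} and Zhang~\cite{Z26} that followed~\cite{R16}. Polylogarithmic ratios are known even for subadditive objectives~\cite{RS17}. These bounds do not improve when the constraint is easy for linear objectives, which is the case we are concerned with.

Submodular secretary algorithms for specific constraints appear, for example, in~\cite{BHZ13,GRST10,MTW13,KT17}. See~\cite{ABHM26,J26} for recent results on cardinality and matroid constraints. In the prophet setting, where the input distributions are known, Chekuri and Livanos~\cite{CL21} reduce submodular objectives to greedy online contention resolution schemes. We have no distributional information, and we assume nothing about \Linear{} beyond its competitive ratio.

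The correlation gap goes back to Agrawal et al.~\cite{ADSY10}. We use the version for constraints due to Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ14}, who showed that it equals the inverse of the best balance of an offline contention resolution scheme.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and recalls known facts. Section~\ref{sec:alg} describes the reduction, and Section~\ref{sec:analysis} analyzes it. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, with one probabilistic construction deferred to Appendix~\ref{app:code}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problems and Standard Notation}

An instance consists of a ground set $E$ of known size $n\ge2$, a non-empty down-closed family $\cF\subseteq2^E$ of \emph{feasible} sets, and a submodular function $f\colon2^E\to\R_{\ge0}$. For any set $S$ of elements that have arrived, an algorithm may ask for $f(S)$ and whether $S\in\cF$. We let $\OPT=\max_{S\in\cF}f(S)$. In the linear problem, $f(S)=w(S):=\sum_{u\in S}w(u)$ for a vector $w\in\R^E_{\ge0}$, and we write $\opt(w)=\max_{S\in\cF}w(S)$.

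We abbreviate $S\cup\{u\}$ by $S+u$, $S\setminus\{u\}$ by $S-u$, and $f(S+u)-f(S)$ by $f(u\mid S)$. We also write $a^+=\max\{a,0\}$ and
\[
\hat f(S)=\max_{B\subseteq S}f(B)\enspace.
\]
The function $\hat f$ is monotone. It is also subadditive, because $f(B)\le f(B\cap S)+f(B\setminus S)$ for all $B$ and $S$.

Let $P_\cF$ be the convex hull of the indicator vectors of feasible sets. This polytope is down-closed.

\begin{definition}
The \emph{correlation gap} of $\cF$ is the smallest $\gamma\ge1$ with the following property. For all $x\in P_\cF$ and $c\in\R^E_{\ge0}$, if $A$ contains each $u\in E$ independently with probability $x(u)$, then
\[
\E\Bigl[\max_{I\subseteq A,\,I\in\cF}c(I)\Bigr]\ge\frac1\gamma\sum_{u\in E}c(u)x(u)\enspace.
\]
\end{definition}

\subsection{The Function \texorpdfstring{$f_w$}{fw}}

As in~\cite{FZ18}, we compare $f$ with a vector $w\in\R^E_{\ge0}$ through their convolution $f_w$, and through the associated \emph{excess} $e_w$:
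\begin{align*}
f_w(S)&=\min_{B\subseteq S}\{f(B)+w(S\setminus B)\}\enspace,\\
e_w(S)&=w(S)+f(\varnothing)-f_w(S)=\max_{B\subseteq S}\{w(B)-f(B)+f(\varnothing)\}\enspace.
\end{align*}
Both values depend only on the weights inside $S$. The submodularity of $f_w$ is classical (see~\cite{L83,FZ18}), and the other facts below follow directly from it and from the definitions.

\begin{property}\label{prop:fw}
The function $f_w$ is non-negative and submodular. It satisfies $f_w(S)\le f(S)$, $f_w(S)\le f(\varnothing)+w(S)$ and $f_w(u\mid S)\le w(u)$.
\end{property}

\begin{property}\label{prop:ew}
The function $e_w$ is monotone and supermodular, and $e_w(\varnothing)=0$. For any $y\in\R^E_{\ge0}$ we have $e_w(S)\le e_y(S)+\sum_{u\in S}(w(u)-y(u))^+$.
\end{property}

\subsection{Known Lemmata}

\begin{lemma}[\cite{FMV11}]\label{lem:half}
If $S$ is a uniformly random subset of $Q$, then $\E[f(S)]\ge\hat f(Q)/4$.
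\end{lemma}

\begin{lemma}[\cite{BFNS14}]\label{lem:sample}
Let $g$ be non-negative and submodular. If a random set $S$ contains each element with probability at most $q$, then $\E[g(T\cup S)]\ge(1-q)g(T)$ for every fixed set $T$.
\end{lemma}

\section{Algorithm}\label{sec:alg}

We first describe feasible sets together with linear lower bounds on $f$.

\begin{definition}
A vector $v\in\R^E_{\ge0}$ is a \emph{price vector} if $\supp v\in\cF$, $e_v(\supp v)=0$, and each $v(u)$ is an integer multiple of $f(\{u\})/(4n)$.
\end{definition}

The second condition says that $v(B)\le f(B)-f(\varnothing)$ for all $B\subseteq\supp v$. The third only serves to make the number of price vectors finite. Lowering coordinates of a price vector to smaller non-negative multiples gives a price vector again. Let $V^*$ be the largest total price $v(E)$ of a price vector.

\begin{observation}\label{obs:Vstar}
$V^*\ge\frac34\OPT-f(\varnothing)$.
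\end{observation}
\begin{proof}
Order an optimal set $O$, and price each $u\in O$ at its marginal value with respect to its predecessors. This price is at least $f(u\mid O-u)$, which is non-negative because $O-u$ is feasible. The prices sum to $\OPT-f(\varnothing)$, and submodularity gives $v(B)\le f(B)-f(\varnothing)$ for $B\subseteq O$. As $f(\{u\})\le\OPT$ for $u\in O$, rounding down loses at most $\OPT/4$.
\end{proof}

Suppose we had a good distribution over price vectors. We could then give each element, independently and with a small probability, a weight drawn from its own price distribution. By the correlation gap, these weights would contain a heavy feasible set, and by their sparsity, $f$ would be nearly linear on them. The difficulty is that such a distribution has to be computed from the elements seen so far, and an optimal one may change completely when a single element is added. We therefore regularize.

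The \emph{profile} of a distribution $\mu$ over price vectors is the function
\[
X_\mu(u,t)=\Pr_{v\sim\mu}[v(u)>t]\qquad(u\in E,\ t\ge0)\enspace.
\]
For a function $g(u,t)$ we write $\int g=\sum_{u\in E}\int_0^\infty g(u,t)\,dt$. Thus $\int X_\mu$ is the expected total price under $\mu$. Define
\[
\varphi(x)=\int_0^x\Bigl(2-\frac1{\ln(e/s)}\Bigr)ds\qquad(0\le x\le1)\enspace.
\]
This function is continuously differentiable on $[0,1]$, and it satisfies
\begin{equation}\label{eq:phi}
x\le\varphi(x)\le2x\qquad\text{and, for $x>0$,}\qquad-\varphi''(x)=\frac1{x\ln^2(e/x)}\enspace.
\end{equation}
So $\varphi$ is within a factor of $2$ of being linear, and yet it is almost as strongly concave as the entropy function.

For $S\subseteq E$, let $X^S$ maximize $\Phi(X)=\int\varphi(X)$ over the profiles of distributions over price vectors supported in $S$. These profiles are step functions that form a finite-dimensional compact convex set, and $\varphi$ is strictly concave. Hence $X^S$ exists and is unique. It can be computed from queries about subsets of $S$.

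The curvature of $\varphi$ is weaker than that of the entropy by the factor $\ln^2(e/x)$, so we treat different ranges of probabilities separately. Let
\[
b_1=1,\qquad b_{j+1}=2^{b_j},\qquad\delta_j=b_j^{-4}\enspace,
\]
and let $J=\log^* n$ be the smallest integer with $b_{J+1}\ge n$. Then $\delta_{J+1}\le1/(4n)$ and $\sum_j1/b_j\le2$. The reduction is given as Algorithm~\ref{alg:online}. It uses the constants
\[
p=10^{-10}\qquad\text{and}\qquad\theta=1/200\enspace.
\]

\begin{algorithm}[ht]
\caption{\textsf{Online}}\label{alg:online}
\DontPrintSemicolon
\tcp{Learning Phase}
Choose $j\in\{1,\dots,J\}$ uniformly at random, and let $\eta\gets p(\delta_j-\delta_{j+1})$.\;
Split the input into three consecutive parts $L,R_1,R_2$, whose sizes are multinomial with $n$ trials and probabilities $1-\eta$, $\theta\eta$, $(1-\theta)\eta$. Let $R=R_1\cup R_2$.\;
Reject the elements of $L$. Let $M,Q\gets\varnothing$, and let $w$ and $w'$ be zero vectors.\;
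\BlankLine
\tcp{Selection Phase}
\For{each arriving element $u\in R$}{
Draw $\rho_u$ uniformly from $(\delta_{j+1},\delta_j)$.\;
Let $w(u)$ be the length of the interval $\{t\ge0: X^{L+u}(u,t)>\rho_u\}$.\;
\eIf{$u\in R_1$}{
Reject $u$. If $w(u)>0$, add $u$ to $M$.\;
}{
If $f_w(u\mid M)\ge w(u)/2$, let $w'(u)\gets w(u)$.\label{ln:filter}\;
Pass $u$ to \Linear{} with weight $w'(u)$.\;
If \Linear{} accepts $u$ and $w'(u)>0$, add $u$ to $Q$ and accept $u$ with probability $1/2$. In all other cases reject $u$.\;
}
}
\end{algorithm}

Given $j$, every element falls into $L$, $R_1$ or $R_2$ independently, with the stated probabilities. To present \Linear{} with a complete instance, we use a device of~\cite{FZ18}. The elements of $L\cup R_1$ are put in random order, interleaved uniformly at random with the arrivals of $R_2$, and passed to \Linear{} with weight $0$. Its decisions about them are ignored.

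\begin{observation}\label{obs:linear}
The output of Algorithm~\ref{alg:online} is feasible, and $\E[w(Q)]\ge\E[\opt(w')]/\alpha$.
\end{observation}
\begin{proof}
The output is a subset of the set accepted by \Linear. The vector $w'$ is determined by the sets $L,R_1,R_2$ and the thresholds $\rho_u$. Conditioned on these, $R_2$ arrives in uniformly random order. So \Linear{} sees the fixed weights $w'$ in a uniformly random order of $E$, and the weight it collects is $w'(Q)=w(Q)$.
\end{proof}

Several ingredients have precedents. Surrogate weights learned from a sample appear in~\cite{MTW13,FZ18}. Judging an element by an optimum computed on it and on earlier elements is the approach of Kesselheim et al.~\cite{KRTV14}. That regularization gives stability under deletions is a standard principle of learning theory~\cite{BE02}. The test on Line~\ref{ln:filter} is related to the sample-and-prune technique of~\cite{KMVV13}. The main new steps are Lemma~\ref{lem:coupling}, which couples $w$ with an \emph{independent} sample from the offline profile $X^E$, and Lemmata~\ref{lem:robust} and~\ref{lem:filter}, which make the dependence on $\gamma$ and $\alpha$ nearly linear.

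\section{Analysis of Algorithm~\ref{alg:online}}\label{sec:analysis}

By Lemma~\ref{lem:half}, the expected value of the output is at least $\E[\hat f(Q)]/4\ge f(\varnothing)/4$. Theorem~\ref{thm:main} therefore holds if $f(\varnothing)\ge p\OPT/(8J)$, and we assume the opposite from now on. Observation~\ref{obs:Vstar} then gives $V^*\ge\OPT/2$.

Let $X=X^E$ and $V=\int X$. The distribution concentrated on a best price vector shows that $\Phi(X)\ge V^*$. Together with~\eqref{eq:phi}, this yields
\begin{equation}\label{eq:V}
V\ge V^*/2\ge\OPT/4\enspace.
\end{equation}

The analysis has three stages. The first shows that $w$ is close to a vector $z$ with independent coordinates. The second deduces that $\opt(w')$ is large. The third shows that whichever elements \Linear{} chooses, their value under $\hat f$ is nearly comparable to their weight.

\subsection{First Stage}

Let $z$ be the vector that the algorithm would compute in place of $w$ if it knew $X$. That is, $z(u)=0$ for $u\in L$, and for $u\in R$ we let $z(u)$ be the length of $\{t\ge0:X(u,t)>\rho_u\}$. Define
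\[
\zeta=\E[z(E)]\qquad\text{and}\qquad\pi_j(x)=\min\{x,\delta_j\}-\min\{x,\delta_{j+1}\}\enspace.
\]
Given $j$, we have $\Pr[\rho_u<x]=\pi_j(x)/(\delta_j-\delta_{j+1})$.

\begin{observation}\label{obs:z}
Given $j$, the coordinates of $z$ are independent, and $\Pr[z(u)>t]=p\,\pi_j(X(u,t))$. Moreover,
\[
\zeta\ge\frac{pV}{2J}\ge\frac{p\OPT}{8J}>f(\varnothing)\enspace.
\]
\end{observation}
\begin{proof}
Since $X(u,\cdot)$ is non-increasing and right-continuous, $z(u)>t$ holds exactly when $u\in R$ and $\rho_u<X(u,t)$. This proves the first claim. Summing over $j$, we get
\[
J\zeta=p\int\bigl(X-\min\{X,\delta_{J+1}\}\bigr)\enspace.
\]
No price exceeds $V^*$, so $\int\min\{X,\delta_{J+1}\}\le\delta_{J+1}nV^*\le V^*/4\le V/2$. The remaining inequalities follow from~\eqref{eq:V} and our assumption on $f(\varnothing)$.
\end{proof}

We measure the distance between profiles by the divergence
\[
D(y,x)=\varphi(x)+\varphi'(x)(y-x)-\varphi(y)\ge0\enspace.
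\]
The next lemma says that deleting elements moves the profile by no more than the price they carry.

\begin{lemma}\label{lem:delete}
For every $S\subseteq E$, $\int D(X^S,X)\le2\sum_{u\notin S}\int_0^\infty X(u,t)\,dt$.
\end{lemma}
\begin{proof}
The profile $X$ maximizes $\Phi$ over a convex set that contains $X^S$, and so $\int\varphi'(X)(X^S-X)\le0$. Therefore $\int D(X^S,X)\le\Phi(X)-\Phi(X^S)$. Setting all prices outside $S$ to zero turns $X$ into a candidate for $X^S$. Hence
\[
\Phi(X)-\Phi(X^S)\le\sum_{u\notin S}\int_0^\infty\varphi(X(u,t))\,dt\enspace,
\]
and the lemma follows from $\varphi(x)\le2x$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
For $x,y\in[0,1]$ and $A=200\,b_j^2D(y,x)$, we have $|\pi_j(y)-\pi_j(x)|\le A+\sqrt{Ax}$.
\end{lemma}
\begin{proof}
Let $m=\max\{x,y\}$ and $d=|y-x|$. If $m\le\delta_{j+1}$, the left-hand side is zero, so assume $m>\delta_{j+1}$. By Taylor's formula, $D(y,x)$ is the integral of $|y-s|\cdot(-\varphi''(s))$ over the interval between $x$ and $y$. On the upper half of this interval we have $\delta_{j+1}/2\le s\le m$, and thus
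\[
\ln(e/s)\le1+\ln2+4b_j\ln2\le5b_j\qquad\text{and}\qquad-\varphi''(s)\ge\frac1{25b_j^2m}\enspace.
\]
The integral of $|y-s|$ over this half is at least $d^2/8$. It follows that $d^2\le Am\le A(x+d)$, which implies $d\le A+\sqrt{Ax}$. Finally, $\pi_j$ is $1$-Lipschitz.
\end{proof}

Let $\Delta=\sum_{u\in E}|w(u)-z(u)|$.

\begin{lemma}\label{lem:coupling}
$\E[\Delta]\le\zeta/400$. In particular, $\E[w(E)]\le2\zeta$.
\end{lemma}
\begin{proof}
We first condition on $j$. Let $D_u(S)=\int_0^\infty D(X^S(u,t),X(u,t))\,dt$. Each element is missing from $L$ with probability $\eta$, so Lemma~\ref{lem:delete} gives $\sum_u\E[D_u(L)]\le2\eta V$. The distribution of $L+u$ given $u\in R$ equals that of $L$ given $u\in L$. As $D_u\ge0$ and $\eta\le1/2$,
\[
\sum_{u\in E}\E[D_u(L+u)\mid u\in R]\le\frac{2\eta V}{1-\eta}\le\frac{4pV}{b_j^4}\enspace.
\]
We apply Lemma~\ref{lem:pointwise} with $y=X^{L+u}(u,t)$ and $x=X(u,t)$. The resulting values $A$, integrated over $t$, averaged given $u\in R$ and summed over $u$, total at most $800pV/b_j^2$. The values $x$ total $V$. By the Cauchy--Schwarz inequality,
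\begin{align*}
\sum_{u\in E}\E\Bigl[\int_0^\infty\bigl|\pi_j(X^{L+u}(u,t))-\pi_j(X(u,t))\bigr|\,dt\Bigm|u\in R\Bigr]
&\le\frac{800pV}{b_j^2}+\frac{\sqrt{800p}\,V}{b_j}\\
&\le\frac{60\sqrt p\,V}{b_j}\enspace.
\end{align*}
For $u\in R$, the difference $|w(u)-z(u)|$ is the measure of the set of $t$ for which $\rho_u$ lies between $X^{L+u}(u,t)$ and $X(u,t)$. Its expectation over $\rho_u$ is the integral above divided by $\delta_j-\delta_{j+1}$. For $u\in L$ the difference is zero. Since $\Pr[u\in R]=p(\delta_j-\delta_{j+1})$, we obtain $\E[\Delta\mid j]\le60p^{3/2}V/b_j$. Averaging over $j$ and using Observation~\ref{obs:z},
\[
\E[\Delta]\le\frac{120p^{3/2}V}{J}\le240\sqrt p\,\zeta\le\frac{\zeta}{400}\enspace.\qedhere
\]
\end{proof}

\subsection{Second Stage}

We next show that $w'$ retains most of $z$. Let $Z=\supp z$. We begin by checking that $z$ has little excess.

\begin{lemma}\label{lem:excess}
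$\E[e_z(Z)]\le4p(\zeta+f(\varnothing))$.
\end{lemma}
\begin{proof}
Condition on $j$. Since $\pi_j$ is non-decreasing and $\pi_j(x)\le x$, we can draw a price vector from a distribution with profile $X$ and lower its coordinates at random so that the resulting price vector $v$ has profile $\pi_j(X)$. We take $v$ independent of $z$ and let $T=\supp v$. By Observation~\ref{obs:z}, the coordinate $z(u)$ is distributed like a variable that equals $v(u)$ with probability $p$ and is $0$ otherwise. In particular, $\E[z(E)]=p\,\E[v(E)]$.

For $a>0$ and a vector $y$ with $y(u)=0$ and support $Y$, let
\[
m_u(a,y)=e_{y+a\mathbf 1_u}(Y+u)-e_y(Y)\ge0\enspace.
\]
If $a=0$ or $y(u)>0$, let $m_u(a,y)=0$. Write $z^{-u}$ for $z$ with coordinate $u$ set to zero. Supermodularity gives $e_z(Z)\le\sum_um_u(z(u),z^{-u})$. As $z(u)$ is independent of $z^{-u}$ and vanishes with probability at least $1-p$,
\[
\E[e_z(Z)]\le p\sum_{u\in E}\E[m_u(v(u),z^{-u})]\le\frac p{1-p}\sum_{u\in E}\E[m_u(v(u),z)]\enspace.
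\]
Let $y$ agree with $z$ on $Z$ and with $v$ elsewhere. By Property~\ref{prop:ew},
\[
\sum_{u\in E}m_u(v(u),z)=\sum_{u\in T\setminus Z}e_y(u\mid Z)\le e_y(T\cup Z)\le z(E)+e_v(T\cup Z)\enspace.
\]
Because $v$ is a price vector, $f_v(T)=v(E)+f(\varnothing)$. Lemma~\ref{lem:sample}, applied to $f_v$, now yields
\[
\E[e_v(T\cup Z)\mid v]=v(E)+f(\varnothing)-\E[f_v(T\cup Z)\mid v]\le p(v(E)+f(\varnothing))\enspace.
\]
Altogether, $\E[e_z(Z)]\le\frac p{1-p}(2\E[z(E)]+pf(\varnothing))$. The lemma follows by averaging over $j$.
\end{proof}

\begin{lemma}\label{lem:loss}
$\E\bigl[\sum_{u\in E}(z(u)-w'(u))^+\bigr]\le\zeta/16$.
\end{lemma}
\begin{proof}
Condition on $j$, on $R$ and on the thresholds. This fixes $w$ and $z$, while $M$ contains each element of $\supp w$ independently with probability $\theta$. Let $G=Z\cap\supp w$, and let $K\subseteq G\setminus M$ consist of the elements that fail the test on Line~\ref{ln:filter}. On $Z$, the vectors $w$ and $w'$ can differ only in $M\cup K$. Hence
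\begin{equation}\label{eq:loss}
\sum_{u\in E}(z(u)-w'(u))^+\le\Delta+w(M)+w(K)\enspace.
\end{equation}
By Property~\ref{prop:fw},
\[
f_w(G\cup M)\le f_w(M)+\sum_{u\in G\setminus M}f_w(u\mid M)\le f(\varnothing)+w(M)+w(G\setminus M)-\frac{w(K)}2\enspace.
\]
By Lemma~\ref{lem:sample}, the left-hand side has expectation at least $(1-\theta)(f(\varnothing)+w(G)-e_w(G))$. We also have $\E[w(M)]=\theta w(E)$ and $\E[w(G\setminus M)]=(1-\theta)w(G)$. Therefore
\[
\E[w(K)]\le2\theta f(\varnothing)+2\theta w(E)+2e_w(G)\enspace.
\]
Property~\ref{prop:ew} gives $e_w(G)\le e_z(Z)+\Delta$. After removing the conditioning, the expectation of~\eqref{eq:loss} is thus at most
\[
3\E[\Delta]+3\theta\,\E[w(E)]+2\theta f(\varnothing)+2\E[e_z(Z)]
\le\Bigl(\frac3{400}+\frac6{200}+\frac2{200}+16p\Bigr)\zeta\le\frac\zeta{16}\enspace,
\]
where we used Lemmata~\ref{lem:coupling} and~\ref{lem:excess} and $f(\varnothing)\le\zeta$.
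\end{proof}

The correlation gap only promises a feasible set carrying a $1/\gamma$ fraction of $z$. The part of $z$ lost in Lemma~\ref{lem:loss} may be larger than this, and it may depend on $z$. So it could conceivably contain the whole promised set. The following lemma excludes this possibility. Let $\tau=\lceil8\ln(2\gamma)\rceil$.

\begin{lemma}\label{lem:robust}
Let $z$ be a random vector in $\R^E_{\ge0}$ whose coordinates are independent and take finitely many values, and suppose that $(\Pr[z(u)>0])_{u\in E}\in P_\cF$. Then every bounded random vector $y\in\R^E_{\ge0}$, however it is correlated with $z$, satisfies
\[
\E[\opt(y)]\ge\frac1{8\gamma\tau}\Bigl(\E[z(E)]-8\,\E\Bigl[\sum_{u\in E}(z(u)-y(u))^+\Bigr]\Bigr)\enspace.
\]
\end{lemma}
\begin{proof}
Let $z_{-u}$ denote the coordinates of $z$ other than $u$. For each possible value $a>0$ of $z(u)$, define
\[
\beta(u,a,s)=\Pr[\,y(u)<a/2\mid z(u)=a,\ z_{-u}=s\,]\enspace.
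\]
Call the pair $(u,a)$ \emph{reliable} if $\E[\beta(u,a,z_{-u})]\le1/4$, and let $H$ be the sum of $a\Pr[z(u)=a]$ over all reliable pairs. An unreliable pair contributes at least $a\Pr[z(u)=a]/8$ to $\E[(z(u)-y(u))^+]$. It therefore suffices to prove $\E[\opt(y)]\ge H/(8\gamma\tau)$.

Take independent copies $(z^1,y^1),\dots,(z^\tau,y^\tau)$ of $(z,y)$, and independent uniform indices $i(u)\in\{1,\dots,\tau\}$ for $u\in E$. The vector $z^\circ$ given by $z^\circ(u)=z^{i(u)}(u)$ has the same distribution as $z$. Let $A$ be the set of elements $u$ for which $(u,z^\circ(u))$ is a reliable pair. It contains elements independently, and its vector of marginals lies in $P_\cF$. Let $c(u)=\E[z^\circ(u)\mid u\in A]$, or $0$ if $u$ is never in $A$. Let $I$ be a feasible subset of $A$ of maximum $c$-weight, chosen as a function of $A$. The definition of the correlation gap gives
\[
\E[z^\circ(I)]=\E[c(I)]\ge H/\gamma\enspace.
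\]

Now fix $u$. Condition on $z^\circ(u)$, on $z^1_{-u},\dots,z^\tau_{-u}$, and on all indices other than $i(u)$. This determines $z^\circ$ and $I$, but leaves $i(u)$ uniform. If $u\in A$, the conditional probability that $y^{i(u)}(u)<z^\circ(u)/2$ is therefore
\[
\bar\beta_u=\frac1\tau\sum_{i=1}^\tau\beta(u,z^\circ(u),z^i_{-u})\enspace.
\]
Given only a reliable value of $z^\circ(u)$, the terms of this sum are independent, lie in $[0,1]$, and have mean at most $1/4$. By Hoeffding's inequality, $\bar\beta_u>1/2$ then has probability at most $e^{-\tau/8}\le1/(2\gamma)$. Consequently,
\[
\E\Bigl[\sum_{u\in I}y^{i(u)}(u)\Bigr]\ge\frac14\,\E\Bigl[\sum_{u\in I:\ \bar\beta_u\le1/2}z^\circ(u)\Bigr]\ge\frac14\Bigl(\frac H\gamma-\frac H{2\gamma}\Bigr)=\frac H{8\gamma}\enspace.
\]
Since $I$ is feasible, the left-hand side is at most $\sum_{i=1}^\tau\E[\opt(y^i)]=\tau\,\E[\opt(y)]$.
\end{proof}

\begin{corollary}\label{cor:weight}
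$\E[w(Q)]\ge\zeta/(16\alpha\gamma\tau)$.
\end{corollary}
\begin{proof}
Given $j$, we have $\Pr[z(u)>0]\le X(u,0)$. The vector $X(\cdot,0)$ lies in $P_\cF$ because price vectors have feasible supports. So we may apply Lemma~\ref{lem:robust} with $y=w'$ for each $j$. Averaging over $j$ and using Lemma~\ref{lem:loss} gives $\E[\opt(w')]\ge\zeta/(16\gamma\tau)$. The corollary now follows from Observation~\ref{obs:linear}.
\end{proof}

\subsection{Third Stage}

It remains to convert weight into value. \Linear{} may collect only a small fraction of the total weight, and we have no control over which fraction this is. We therefore need a bound that holds for all subsets of the elements passing the test on Line~\ref{ln:filter}, with a very small additive error.

\begin{lemma}\label{lem:filter}
Fix $w\in\R^E_{\ge0}$ with support $N$, and let $M$ contain each element of $N$ independently with probability $\theta$. Let $U=\{u\in N\setminus M:f_w(u\mid M)\ge w(u)/2\}$. Then for every integer $\ell\ge1$,
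\[
\E\Bigl[\max_{S\subseteq U}\Bigl\{w(S)-\frac{4\ell^2}\theta\hat f(S)\Bigr\}\Bigr]\le2^{-\ell}w(N)\enspace.
\]
\end{lemma}
\begin{proof}
Let $q=\theta/\ell$ and $\kappa=4/q$. Let $M_1,\dots,M_\ell$ be independent sets, each containing every element of $N$ independently with probability $q$. Since $1-(1-q)^\ell\le\theta$, we may couple them with $M$ so that all of them are subsets of $M$.

Starting from $N_0=N$, we define sets $N_{i-1}\supseteq Y_i\supseteq N_i$ for $i=1,\dots,\ell$. Let $Y_i$ be inclusion-wise maximal among the sets $Y\subseteq N_{i-1}$ that are empty or satisfy $w(Y)\ge\kappa\hat f(Y)$, chosen as a function of $N_{i-1}$. Let
\[
N_i=\{u\in Y_i\setminus M_i:f_w(u\mid M_i)\ge w(u)/2\}\enspace.
\]
Every $B\subseteq N_{i-1}\setminus Y_i$ satisfies $w(B)\le\kappa\hat f(B)$. Otherwise, by the subadditivity of $\hat f$, the set $Y_i\cup B$ would contradict the maximality of $Y_i$. Moreover, $U\cap Y_i\subseteq N_i$ by the submodularity of $f_w$. So $U$ is covered by $N_\ell$ and the $\ell$ sets $N_{i-1}\setminus Y_i$, and every $S\subseteq U$ satisfies
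\[
w(S)\le\ell\kappa\hat f(S)+w(N_\ell)\enspace.
\]
As $\ell\kappa=4\ell^2/\theta$, it is enough to show that $\E[w(N_i)\mid N_{i-1}]\le w(N_{i-1})/2$.

Fix $N_{i-1}$, and assume $Y_i\ne\varnothing$, since otherwise there is nothing to prove. Order $Y_i$ arbitrarily, and let $M_{i,u}$ be the set of elements of $M_i\cap Y_i$ that precede $u$. Let
\[
C=\{u\in Y_i:f_w(u\mid M_{i,u})\ge w(u)/2\}\enspace.
\]
By submodularity, $N_i\subseteq C$. Adding the elements of $C\cap M_i$ in order, submodularity also gives
\[
\frac{w(C\cap M_i)}2\le f_w(C\cap M_i)\le\hat f(Y_i)\le\frac{w(Y_i)}\kappa\enspace.
\]
The events $u\in C$ and $u\in M_i$ are independent. Hence
\[
\E[w(N_i)]\le\E[w(C)]=\frac{\E[w(C\cap M_i)]}q\le\frac{2w(Y_i)}{q\kappa}\le\frac{w(N_{i-1})}2\enspace.\qedhere
\]
\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\lceil\log_2(64\alpha\gamma\tau)\rceil$. Conditioned on $j$, on $R$ and on the thresholds, Lemma~\ref{lem:filter} applies to the vector $w$ and the set $M$ of Algorithm~\ref{alg:online}, and $Q\subseteq U$. Together with Corollary~\ref{cor:weight} and Lemma~\ref{lem:coupling}, this gives
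\[
\frac{4\ell^2}\theta\,\E[\hat f(Q)]\ge\E[w(Q)]-2^{-\ell}\E[w(E)]\ge\frac\zeta{16\alpha\gamma\tau}-\frac{2\zeta}{64\alpha\gamma\tau}=\frac\zeta{32\alpha\gamma\tau}\enspace.
\]
The output is a uniformly random subset of $Q$. By Lemma~\ref{lem:half} and Observation~\ref{obs:z}, its expected value is at least
\[
\frac{\theta\zeta}{512\,\alpha\gamma\tau\ell^2}\ge\frac{p\theta}{4096}\cdot\frac{\OPT}{\alpha\gamma\tau\ell^2J}\enspace.
\]
The theorem follows because $\tau=O(\log(2\gamma))$, $\ell=O(\log(2\alpha\gamma))$ and $J=\log^* n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The hard instance of~\cite{BIK07} forces an algorithm to commit to one of a huge number of sets before it can tell which of them is valuable. Codes have been used for the same purpose in~\cite{RS26,Z26}. We add a few large feasible sets to such a construction. They provide a good solution whenever a linear instance has enough heavy elements to be hard, but they are nearly worthless for our submodular objective.

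Let $q=(2h)^{5h}$ and $E=\{1,\dots,h^2\}\times\{1,\dots,q\}$. A \emph{column} consists of the $q$ elements with a given first coordinate. We group the columns into $h$ \emph{strips} of $h$ columns each. A \emph{word} is a set with exactly one element in every column. The following lemma is proved in Appendix~\ref{app:code}.

\begin{lemma}\label{lem:code}
There is a family $\mathcal W$ of words with the following properties.
\begin{enumerate}
\item[(i)] Any two words of $\mathcal W$ share fewer than $h$ elements.
\item[(ii)] For every $A\subseteq E$ with $|A|\le8h^3$, at most $8h^3$ words of $\mathcal W$ contain $h$ or more elements of $A$.
\item[(iii)] If every element is \emph{active} independently with probability $1/h$, then with probability at least $1/2$ some word of $\mathcal W$ is entirely active.
\end{enumerate}
\end{lemma}

We call the strips and the words of $\mathcal W$ \emph{blocks}. Let $\cF$ consist of all subsets of blocks and all sets of size at most $h$. The ground set is partitioned into $h$ feasible strips, so every set has a feasible subset with at least a $1/h$ fraction of its weight. The correlation gap is thus at most $h$. The next two lemmata establish the other two claims of Theorem~\ref{thm:lower}.

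\begin{lemma}
There is a $1280e$-competitive algorithm for linear objectives on $\cF$.
\end{lemma}
\begin{proof}
We run one of two algorithms, each with probability $1/2$. The first is an $e$-competitive algorithm for selecting at most $h$ elements~\cite{BIKK07}. The second rejects a prefix $L$ of binomial length, which contains each element independently with probability $1/2$. It then picks a block $B$ maximizing $w(B\cap L)$ and accepts $B\setminus L$.

Let $W=\opt(w)>0$, and let $H$ be the set of the $h$ heaviest elements. If $w(H)\ge W/640$, the first algorithm gives the claimed bound. Assume otherwise. Then some block $B^*$ has weight $W$, and every element outside $H$ has weight at most $W/(640h)$.

Let $A=\{u:w(u)>W/(8h^2)\}$. Since $w(E)\le hW$, we have $|A|\le8h^3$. Call a block a \emph{candidate} if it is a strip or contains at least $h$ elements of $A$. By~(ii) there are at most $9h^3$ candidates. Every other block has weight at most $w(H)+W/8<W/6$. In particular, $B^*$ is a candidate.

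Every block $B$ satisfies $\sum_{u\in B\setminus H}w(u)^2\le W^2/(640h)$. By Hoeffding's inequality, the weights of the two parts into which $L$ splits $B\setminus H$ differ by more than $W/8$ with probability at most $2e^{-5h}$. As $18h^3e^{-5h}\le1/2$, with probability at least $1/2$ all candidates satisfy
\[
|w(B\cap L)-w(B\setminus L)|\le W/8+w(H)\le W/6\enspace.
\]
In this event, the chosen block $B$ has $w(B\cap L)\ge w(B^*\cap L)\ge5W/12$. It is therefore a candidate, and $w(B\setminus L)\ge W/4$. So the second algorithm collects at least $W/8$ in expectation.
\end{proof}

\begin{lemma}
No algorithm has a competitive ratio below $h/4$ on $\cF$ for rank functions of partition matroids.
\end{lemma}
\begin{proof}
Make every element active independently with probability $1/h$. Let $f(S)$ be the number of columns in which $S$ has an active element. This is the rank function of a partition matroid in which the inactive elements are loops. By~(iii), $\E[\OPT]\ge h^2/2$.

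An output that has at most $h$ elements or lies in a strip has value at most $h$. Any other output lies in a word. Consider the moment at which the algorithm accepts its $h$-th element. By~(i), at most one word contains the accepted elements. The elements of this word that have not yet arrived are active independently of everything observed so far, so at most $h^2/h=h$ of them are active in expectation. The expected value of the output is therefore at most $2h$.
\end{proof}

Finally, $\log n=\Theta(h\log h)$, and hence $h=\Theta(\log n/\log\log n)$. This completes the proof of Theorem~\ref{thm:lower}.

\appendix

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

Draw $m=3(2h)^{h^2}$ words independently and uniformly at random. We bound the probability that each property fails.

Two random words agree in $h$ or more columns with probability at most $(h^2/q)^h$. So~(i) fails with probability at most
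\[
m^2(h^2/q)^h\le9(2h)^{2h-3h^2}<0.01\enspace.
\]

For~(ii), it suffices to consider sets $A$ of size exactly $a=(2h)^3$. A random word contains $h$ or more elements of such a set with probability at most $(a/q)^h$. Taking a union bound over $A$ and over choices of $a$ words, (ii) fails with probability at most $\bigl(nm(a/q)^h\bigr)^a$. This is below $0.01$, because for $h\ge3$,
\[
nm(a/q)^h\le(2h)^{2+8h-4h^2}\le6^{-10}\enspace.
\]

For~(iii), choose the active elements independently of the words. By the Chernoff bound, every column has at least $q/(2h)$ active elements, except with probability at most $h^2e^{-q/(8h)}<0.01$. In that event, the words are entirely active independently, each with probability at least $(2h)^{-h^2}$. So none of them is entirely active with probability at most $e^{-3}<0.05$. The probability of having no active word, taken over both random choices, is thus below $0.06$. By Markov's inequality, the words violate~(iii) with probability below $0.12$.

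The three failure probabilities sum to less than $1$, and so a family with all three properties exists. \qed

\end{document}
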